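\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\begin{frontmatter}

\title{Exact soliton molecules in the Fermi-Pasta-Ulam-Tsingou lattice: Tail cancellation approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Fermi-Pasta-Ulam-Tsingou (FPUT) lattice with nearest-neighbour force $f(r)=kr+\alpha r^2+\beta r^3$, $k>0$, without passing to a continuum limit. We prove that it has exact soliton molecules whenever $\beta>0$ and $\alpha^2/(k\beta)$ is large enough. These are supersonic travelling waves made of any number $N$ of atoms, whose bond lengths can be selected independently from an equally spaced ladder and stay fixed for all time. Each molecule persists under small changes of the speed and of the force, with a tolerance independent of $N$. Infinite molecules exist as well. The atoms are bound because, at a special speed, the monotone tail of the soliton cancels and uncovers an oscillating tail. Conversely, solitons without this cancellation do not form molecules with long bonds. This applies in particular to table-top solitons of one sign. Finally, we show that every nonconvex quartic potential with $\beta>0$ supports exact molecules under a suitable prestrain. All proofs are analytical.
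\end{abstract}
\end{frontmatter}

\section{Introduction}

A soliton molecule is a group of solitons which travel together at distances where their mutual forces vanish. Such states have been observed in optical fibres \cite{SPM}. Their usual explanation is that the solitons have oscillating tails, so that the force between two of them changes sign with the distance \cite{GO,Mal}. In dynamical terms, a homoclinic orbit to a saddle-focus of a Hamiltonian system is accompanied by multi-pulse orbits \cite{Dev}. When the slowest decay rate is real, multi-pulses can still arise from an orbit flip, where the slowest term of the tail is absent \cite{SJA}. Lin's method \cite{Lin} for analysing such bifurcations has been extended to advance-delay equations in \cite{HVL}.

For the Fermi-Pasta-Ulam-Tsingou (FPUT) lattice, single solitary waves were constructed in \cite{FW,SW,FP,Her}, and $N$-soliton states with distinct speeds in \cite{Miz}. Table-top waves of the soft lattice are computed in \cite{VT}. Kirane, Stalin, Arun and Lakshmanan \cite{KSAL} proposed table-top soliton molecules for the lattice with quadratic and cubic interactions. They obtained them from multi-soliton solutions of the Gardner equation with nearly equal velocities, and supported them by lattice simulations. These states belong to the continuum approximation, and their atoms slowly separate because the velocities are not exactly equal.

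The closest rigorous work known to us is that of Arioli and Koch \cite{AK}, who constructed multi-bump travelling waves of FPUT chains with computer assistance. They found such waves only for a negative harmonic coefficient, for which the rest state is linearly unstable. They report that, in the models examined, none appear to exist when this coefficient is nonnegative. We know of no earlier construction of exact molecules over a linearly stable state of the monatomic nearest-neighbour lattice.

We consider the equation of motion
\begin{equation}\label{fput}
m\ddot y_i=f(y_{i+1}-y_i)-f(y_i-y_{i-1}),\qquad f(r)=kr+\alpha r^2+\beta r^3,
\end{equation}
where $i\in\mathbb Z$ and $m,k>0$. The difficulty is that the slowest decay rate of a supersonic wave of \eqref{fput} is always real.

In this paper we prove that \eqref{fput} nevertheless has exact molecules of every size when $\beta>0$ and $\alpha^2/(k\beta)$ is large (Theorem~\ref{main}). We attach to each soliton a number $A$, the amplitude of its monotone tail. A nondegenerate soliton forms molecules with long bonds if $A=0$ (Theorem~\ref{bind}), and no soliton does so if $A\ne0$ (Theorem~\ref{nobind}). The central step is to show that the competition between the quadratic and cubic forces makes $A$ change sign as the speed varies (Proposition~\ref{flip}). The resulting atoms have large amplitude and are not of table-top type. The rest state lies in the shallower well of a double-well potential.

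Section 2 describes solitons and their tails. Section 3 constructs the molecules, and Section 4 treats solitons that do not bind. Section 5 deals with the prestrained lattice and the Gardner regime, and Section 6 concludes. Two auxiliary results are proved in Appendices A and B.

\section{Soliton solutions of the FPUT lattice}

\subsection{Profile equation and a conserved quantity}

We look for strains $y_{i+1}-y_i=R(i-ct)$ with $c>0$. Let $\Lambda(x)=\max\{1-|x|,0\}$, so that $(\Lambda*F)''(x)=F(x+1)-2F(x)+F(x-1)$. For profiles that vanish at infinity, the equation for the strains is equivalent to $mc^2R=\Lambda*f(R)$. Writing $R=\varrho u$ with a constant $\varrho\neq0$, we obtain
\begin{equation}\label{prof}
u=\Lambda*g(u),\qquad g(r)=\frac{f(\varrho r)}{\varrho mc^2}=\eps r+n(r),\qquad \eps=\frac{k}{mc^2},
\end{equation}
where $n$ contains the quadratic and cubic terms. Unless stated otherwise, the wave is supersonic, that is, $0<\eps<1$.

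Let $C_0$ be the space of continuous functions on $\R$ that vanish at infinity, with the supremum norm $\|\cdot\|$. A \emph{solitary wave} is a nonzero solution of \eqref{prof} in $C_0$, and a \emph{soliton} is an even solitary wave. A soliton $P$ is \emph{nondegenerate} if the bounded solutions of $\phi=\Lambda*(g'(P)\phi)$ are the multiples of $P'$. We write $w_\pm=\max\{\pm w,0\}$, and $C$ denotes positive constants that may change from line to line.

Bounded solutions of \eqref{prof} are smooth, have bounded derivatives of all orders, and satisfy
\begin{equation}\label{diff}
u''(x)=g(u(x+1))-2g(u(x))+g(u(x-1)).
\end{equation}
If $u=0$ on $[x,\infty)$, then \eqref{diff} gives $g(u)=0$ on $[x-1,x]$. The zeros of $g$ are isolated, so $u=0$ there. Hence \emph{a nonzero solution cannot vanish on a half-line}. This is also true for $\eps=0$ if $n\not\equiv0$.

Put $S(x)=\sup_{y\ge x}|u(y)|$. If $|g(u)|\le q|u|$ on $[x,\infty)$, then
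\begin{equation}\label{step}
S(x+1)\le qS(x).
\end{equation}
Thus solitary waves decay exponentially. The displacements are recovered as $y_i=-\sum_{l\ge0}R(i+l-ct)$. We shall often use the following comparison principle.

\begin{lemma}\label{comp}
Let $J$ be a closed interval or half-line, and let $J'$ be the set of points within distance $1$ of $J$. Let $w$ be continuous and bounded on $J'$, with $w\le0$ on $J'\setminus J$ and $w\le q\Lambda*w_+$ on $J$, where $0\le q<1$. Then $w\le0$ on $J$.
\end{lemma}
\begin{proof}
Since $\int\Lambda=1$, we have $\sup_Jw_+\le q\sup_Jw_+$.
\end{proof}

For any $C^1$ function $u$, put $F=g(u)$ and
\begin{equation}\label{H}
H[u](x)=\int_0^{u(x)}g(r)\,dr-\int_0^1\!\int_{x-\tau}^xF(y)F(y+\tau)\,dy\,d\tau .
\end{equation}
This is a spatial Hamiltonian of the kind discussed in \cite{BS}. It depends only on the values of $u$ in $[x-1,x+1]$. Since $(\Lambda*F)'(x)=\int_0^1(F(x+\tau)-F(x-\tau))\,d\tau$, differentiation gives
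\begin{equation}\label{dH}
\frac{d}{dx}H[u]=g(u)\,\big(u-\Lambda*g(u)\big)'.
\end{equation}
In particular, $H[u]\equiv0$ for every solitary wave. Between two distant atoms, $H$ will play the role of the force.

\subsection{Tail of a soliton}

Write $\widehat w(z)=\int e^{zx}w(x)\,dx$. The possible decay rates are the \emph{roots} of
\[
\eps\hL(z)=1,\qquad \hL(z)=\frac{2(\cosh z-1)}{z^2}=\Big(\frac{\sinh(z/2)}{z/2}\Big)^2 .
\]

\begin{lemma}\label{roots}
There is exactly one positive root $\lambda$, and all roots other than $\pm\lambda$ satisfy $|\re z|>\lambda$. The roots are simple, and each vertical strip contains finitely many. Two roots with the same real part are equal or conjugate.
\end{lemma}
\begin{proof}
The even function $\hL$ increases from $1$ to $\infty$ on $[0,\infty)$, and $|\hL(z)|<\hL(\re z)$ for nonreal $z$. In vertical strips, $\hL(z)=O(|z|^{-2})$. This proves the claims about $\lambda$ and about strips.

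With $w=z/2=X+iY$, a root satisfies $\sqrt\eps\sinh w=\pm w$. Taking real and imaginary parts and eliminating $\sin Y$ and $\cos Y$, we find
\[
Y^2=\cosh^2X\,\big(\eps-X^2/\sinh^2X\big).
\]
So $X$ determines $|Y|$. At a multiple root we would also have $w\cosh w=\sinh w$, hence $\sqrt\eps\cosh w=\pm1$ and $w^2=1-\eps$. But $w\cosh w\neq\sinh w$ for real $w\neq0$.
\end{proof}

Bounded solutions of \eqref{prof} satisfy $u=K*n(u)$, where $K=\sum_{j\ge0}\eps^j\Lambda^{*(j+1)}$ is even and $\widehat K=\hL/(1-\eps\hL)$ for $|\re z|<\lambda$. Let $s>0$ not be the real part of a root. Since $\widehat K(z)=O(|z|^{-2})$, we may move the inversion contour to $\re z=s$, as in \cite{MP}. This gives, for all real $x$,
\begin{equation}\label{K}
K(x)=\sum_{0<\re\zeta<s}\kappa_\zeta e^{-\zeta x}+O(e^{-sx}),\qquad \kappa_\zeta=\frac1{\eps^2\hL'(\zeta)} .
\end{equation}
The sum runs over roots, and $\kappa_\lambda>0$. We define the \emph{tail amplitude} of a soliton $P$ by
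\begin{equation}\label{A}
A=\int_\R e^{\lambda x}\,n(P(x))\,dx .
\end{equation}

\begin{lemma}\label{tail}
The integral \eqref{A} converges absolutely, and there is $\nu>0$ such that the following holds as $x\to+\infty$.
\begin{itemize}
\item[(a)] If $A\ne0$, then $P(x)=\kappa_\lambda Ae^{-\lambda x}+O(e^{-(\lambda+\nu)x})$.
\item[(b)] If $A=0$, there are a root $\zeta=\sigma+i\omega$ with $\sigma>\lambda$, $\omega>0$, and a complex number $B\neq0$, such that $P(x)=\re(Be^{-\zeta x})+O(e^{-(\sigma+\nu)x})$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $P=O(e^{-\rho|x|})$, which is true for some $\rho>0$. Then $n(P)=O(e^{-2\rho|x|})$. Choose $s\in(3\rho/2,2\rho)$ as in \eqref{K}. From $P=K*n(P)$ we get
\[
P(x)=\sum_{0<\re\zeta<s}\kappa_\zeta\,\widehat{n(P)}(\zeta)\,e^{-\zeta x}+O(e^{-sx}).
\]
If the sum is empty or all its coefficients vanish, we replace $\rho$ by $s$ and repeat. This cannot continue forever, because a soliton does not decay faster than every exponential (Appendix B). So at some stage a coefficient is nonzero. Then $s>\lambda$, and $A=\widehat{n(P)}(\lambda)$ converges. By Lemma~\ref{roots}, the slowest nonzero term comes either from $\lambda$ or from a single conjugate pair.
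\end{proof}

Thus $A=0$ exactly when the tail changes sign infinitely often. Next we evaluate $H$ on two overlapping tails. Let $H_2$ be the quadratic part of $H$, obtained by putting $g(r)=\eps r$ in \eqref{H}.

\begin{lemma}\label{force}
For a root $\zeta$, put $\Gamma(\zeta)=-\eps^2\zeta\hL'(\zeta)\neq0$. For real $B_1,B_2$,
\[
H_2[B_1e^{-\lambda x}+B_2e^{\lambda x}]=\Gamma(\lambda)B_1B_2 .
\]
For a nonreal root $\zeta$ and complex $B_1,B_2$,
\[
H_2[\re(B_1e^{-\zeta x}+B_2e^{\zeta x})]=\tfrac12\re\big(\Gamma(\zeta)B_1B_2\big).
\]
\end{lemma}
\begin{proof}
Both functions solve $u=\eps\Lambda*u$, so $H_2$ is constant by \eqref{dH}. Hence only products of opposite exponents contribute. The product of $e^{-\zeta x}$ and $e^{\zeta x}$ has the coefficient $\eps-2\eps^2\int_0^1\tau\cosh(\zeta\tau)\,d\tau$. An integration by parts shows that $2\int_0^1\tau\cosh(\zeta\tau)\,d\tau=\hL(\zeta)+\zeta\hL'(\zeta)$. Since $\eps\hL(\zeta)=1$, the coefficient equals $\Gamma(\zeta)$.
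\end{proof}

\subsection{One-soliton solutions of large speed}

Let $\beta>0$ and $\alpha\neq0$. Choosing $\varrho=-\operatorname{sgn}(\alpha)\,c\sqrt{m/\beta}$, we get
\begin{equation}\label{scaled}
g(r)=\eps r-br^2+r^3,\qquad b=a\sqrt\eps,\qquad a=\frac{|\alpha|}{\sqrt{k\beta}} .
\end{equation}
A given lattice thus corresponds to a parabola in the $(\eps,b)$ plane, and $c\to\infty$ corresponds to the origin. We start from the limiting problem.

\begin{lemma}\label{Q}
The equation $Q=\Lambda*Q^3$ has an even, strictly positive solution $Q\in C_0$, nonincreasing on $[0,\infty)$, such that the bounded solutions of $\phi=3\Lambda*(Q^2\phi)$ are the multiples of $Q'$.
\end{lemma}

The proof is in Appendix A. Monotonicity gives the known doubly exponential decay \cite{EP,SK}:
\begin{equation}\label{dexp}
Q(x+1)\le Q(x)^3\qquad(x\ge0).
\end{equation}

\begin{lemma}\label{branch}
There is $\delta\in(0,1)$ such that, for $|\eps|,|b|\le\delta$, the equation $P=\Lambda*(\eps P-bP^2+P^3)$ has a nonzero even solution $P_{\eps,b}\in C_0$. It depends continuously on $(\eps,b)$, and $P_{0,0}=Q$. For $\eps>0$ it is nondegenerate, and its tail amplitude $A(\eps,b)$ is continuous. Moreover,
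\begin{equation}\label{low}
g(P_{\eps,b})\ge\tfrac12P_{\eps,b}\ \text{ where }P_{\eps,b}\le0,\qquad P_{\eps,b}\ge\min_{r\ge0}g(r).
\end{equation}
\end{lemma}
\begin{proof}
On $C_0$, the operator $\phi\mapsto\phi-3\Lambda*(Q^2\phi)$ is the identity minus a compact operator. Its kernel is spanned by the odd function $Q'$. It is therefore invertible on even functions, and the implicit function theorem gives $P=P_{\eps,b}$.

For small $\delta$, the kernel in $C_0$ of the linearization at $P$ has dimension at most one, by upper semicontinuity for Fredholm operators. Every bounded element $\phi$ of the kernel lies in $C_0$, since $\limsup|\phi|\le|\eps|\limsup|\phi|$ at infinity. As $P'$ is such an element, $P$ is nondegenerate.

Fix parameters with $\eps>0$. Choose $\lambda'\in(\lambda/2,\lambda)$ and put $q=1/\hL(\lambda')\in(\eps,1)$. For all nearby parameters, $|g(P)|\le q|P|$ on a common half-line. Lemma~\ref{comp}, applied to $|P|-Ce^{-\lambda'x}$, gives a uniform bound $|P|\le Ce^{-\lambda'|x|}$. The continuity of $A$ follows by dominated convergence.

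Finally, $P_-$ is uniformly small for small $\delta$, because $Q>0$. This gives the first part of \eqref{low}. Then $\inf P\ge\inf g(P)\ge\min\{\frac12\inf P,\min_{r\ge0}g\}$, which gives the second.
\end{proof}

\section{Soliton molecules}

Our main result is the following.

\begin{theorem}\label{main}
There is a number $a_0\ge3$ with the following property. Let $\beta>0$ and $|\alpha|\ge a_0\sqrt{k\beta}$. Then the lattice \eqref{fput} has a soliton with strain profile $R_*$ and speed $c_*>\sqrt{k/m}$, and there are constants $\sigma,\nu,\omega,C,d_0>0$ and a ladder of lengths
\[
\ell_p=\ell_0+p\pi/\omega,\qquad p\in\mathbb Z,
\]
for which the following holds.

Choose any $d\ge d_0$, any $N\ge2$, any ladder values $L_1,\dots,L_{N-1}$ in the interval $[d+1,\frac32d-1]$, and any speed $c$ with $|c-c_*|\le C^{-1}e^{-\sigma d}$. Then \eqref{fput} has an exact solution $y_{i+1}-y_i=R(i-ct)$, with $R$ exponentially localized, such that
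\[
\Big\|R-\sum_{j=1}^NR_*(\cdot-x_j)\Big\|\le Ce^{-\sigma d},\qquad |x_{j+1}-x_j-L_j|\le Ce^{-\nu d/2}
\]
for some centres $x_1<\dots<x_N$.

The constants do not depend on $N$. The conclusion remains true if $k,\alpha,\beta$ are changed by at most $C^{-1}e^{-\sigma d}$. It also holds, with a bounded profile $R$, for every bi-infinite sequence $(L_j)$ of such ladder values.
\end{theorem}

At $c=c_*$ every $d\ge d_0$ is allowed, so there are infinitely many molecules of each size. For fixed $d$, one open set of speeds and force constants carries molecules of all sizes. The bonds need not be equal, so the molecules can be asymmetric and the infinite ones can be aperiodic.

\subsection{Cancellation of the monotone tail}

At small positive strain, the quadratic term in \eqref{scaled} dominates the cubic one and has the opposite sign. If the linear term is weak enough, this reverses the sign of the tail. At very high speed, however, the profile falls so steeply that the cubic term controls the integral \eqref{A}. We now prove both statements.

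\begin{proposition}\label{flip}
\begin{itemize}
\item[(i)] There is $\eps_0\in(0,\delta]$ such that $A(\eps,\delta)<0$ for $0<\eps\le\eps_0$.
\item[(ii)] For each $a>0$ there are arbitrarily small $\eta>0$ with $A(\eta^2,a\eta)>0$.
\item[(iii)] For each $a\ge a_0:=\max\{3,\delta/\sqrt{\eps_0}\}$ there is $\eps_*\in(0,\delta^2/a^2)$ with $A(\eps_*,a\sqrt{\eps_*})=0$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $P_0=P_{0,\delta}$, so that $P_0=\Lambda*(P_0^2(P_0-\delta))$. Choose $X$ with $|P_0|\le\delta/2$ on $[X-1,\infty)$. Then $P_0\le0$ on $[X,\infty)$. If $P_0(x)=0$ for some $x\ge X$, the equation forces $P_0=0$ on $[x-1,x+1]$, and by repetition on a half-line. This is impossible, so $P_0<0$ on $[X,\infty)$.

For small $\eps>0$, the soliton $P=P_{\eps,\delta}$ is therefore negative on $[X,X+1]$ and satisfies $|P|<\delta$ on $[X,\infty)$. There $n(P)\le0$, so $P\le\eps\Lambda*P_+$ on $[X+1,\infty)$. Lemma~\ref{comp} gives $P\le0$ on $[X,\infty)$, and Lemma~\ref{tail} gives $A<0$.

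\medskip
(ii) Fix $a$ and write $P=P_{\eta^2,a\eta}$. Constants may depend on $a$, and $\eta$ is small. Note that $P\to Q$ uniformly as $\eta\to0$. Since $2\sinh(\lambda/2)=\lambda/\eta$, we have
\begin{equation}\label{lam}
\lambda\to\infty,\qquad\lambda=O(\log(1/\eta)),\qquad e^{\lambda/2}\le1+\lambda/\eta .
\end{equation}

\emph{Step 1: comparison with $Q$.} By Young's inequality, $|g(r)|\le2|r|^3+C\eta^3$ for all $r$, and $g(r)\ge\frac12r^3-C\eta^3$ for $r\ge0$. Together with \eqref{low}, this gives $P\ge-C\eta^3$ and
\begin{equation}\label{ineq}
n(P)\ge-C\eta^3,\qquad |P|\le2\Lambda*|P|^3+C\eta^3,\qquad P\ge\tfrac12\Lambda*P_+^3-C\eta^3 .
\end{equation}
Define
\[
U_1=4Q^{1.01}-\eta^2,\qquad U_2=\tfrac14Q^{0.99}+\eta^2 .
\]
Jensen's inequality gives $\Lambda*Q^{3.03}\ge Q^{1.01}$ and $\Lambda*Q^{2.97}\le Q^{0.99}$. Using also $(r+r')^3\le4(r^3+r'^3)$ for $r,r'\ge0$, we obtain
\[
\tfrac12\Lambda*(U_1)_+^3\ge8Q^{1.01}-\tfrac12\eta^6\ge U_1+C\eta^3,\qquad
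2\Lambda*U_2^3\le\tfrac18Q^{0.99}+8\eta^6\le U_2-C\eta^3 .
\]
Fix $X>0$ with $Q(X)^{0.01}\le1/8$. On $[X,\infty)$ we have $U_1\le Q/2\le1/4$ and $U_2\ge2Q$, and also $|P|\le1/4$ for small $\eta$. By uniform convergence, $U_1\le P$ and $|P|\le U_2$ on $[X,X+1]$. On $[X+1,\infty)$, subtraction from \eqref{ineq} shows that both $w=U_1-P$ and $w=|P|-U_2$ satisfy $w\le\frac38\Lambda*w_+$. By Lemma~\ref{comp},
\begin{equation}\label{sand}
U_1\le P,\qquad |P|\le U_2\qquad\text{on }[X,\infty).
\end{equation}

\emph{Step 2: choice of $\eta$.} Put $h=-\log Q$. By \eqref{dexp}, $h(x+1)\ge3h(x)$. So for every large $x$, one of the points $X_0=x$ and $X_0=x+\frac12$ satisfies
\[
h(X_1)\ge\sqrt3\,h(X_0),\qquad X_1:=X_0+\tfrac12 .
\]
For such a point define $\eta$ by $Q(X_0)=\eta^{0.6}$. Then $\eta\to0$ as $X_0\to\infty$. Since $h(x)\ge C^{-1}3^x$ for large $x$, we have $e^{X_1}\le C\log(1/\eta)$. Because $0.6\cdot1.01<0.61$ and $0.6\sqrt3\cdot0.99>1.02$, the bounds \eqref{sand} give
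\begin{equation}\label{two}
P\ge\eta^{0.61}\ \text{ on }[X_0-1,X_0],\qquad |P|\le\eta^{1.02}\ \text{ on }[X_1,\infty).
\end{equation}

\emph{Step 3: the sign of $A$.} Let $I=\int e^{\lambda x}|n(P)|\,dx$. It suffices to prove that $\int e^{\lambda x}n(P)_-\,dx=o(I)$.

On $[X_0-1,X_0]$ we have $n(P)\ge\frac12P^3$, so $I\ge\eta^{1.83}e^{\lambda X_0}/(4\lambda)$. By \eqref{ineq} and \eqref{lam},
\[
\int_{-\infty}^{X_1}e^{\lambda x}n(P)_-\,dx\le\frac{C\eta^3e^{\lambda X_1}}{\lambda}\le C\eta^{1.17}e^{\lambda/2}I=o(I).
\]
On $[X_1,\infty)$ we can use \eqref{step} with $q=1/e$. With \eqref{two} this gives $e^x|P(x)|\le e^{1+X_1}\eta^{1.02}\le\eta^{1.01}$. Also $|n(P)|\le C\eta P^2$ there. Hence
\[
\int_{X_1}^\infty e^{\lambda x}|n(P)|\,dx\le C\eta^{2.01}I',\qquad I':=\int_\R e^{(\lambda-1)x}|P|\,dx .
\]
The integral $I'$ is finite by Lemma~\ref{tail}. Multiply $|P|\le\eta^2\Lambda*|P|+\Lambda*|n(P)|$ by $e^{(\lambda-1)x}$ and integrate. Since $n(P)$ is even, $\int e^{(\lambda-1)x}|n(P)|\le I$. Therefore
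\[
I'\le\hL(\lambda-1)\,(\eta^2I'+I).
\]
Now $\eta^2\hL(\lambda-1)=\hL(\lambda-1)/\hL(\lambda)\to1/e<1/2$, so $I'\le\eta^{-2}I$. The integral over $[X_1,\infty)$ is thus $O(\eta^{0.01}I)$. We conclude that $A=(1-o(1))I>0$.

\medskip
(iii) The arc $b=a\sqrt\eps$, $0<\eps\le\delta^2/a^2$, lies in the domain of Lemma~\ref{branch}. By (i), $A<0$ at its endpoint $b=\delta$. By (ii), $A>0$ at some points near the origin. The claim follows by continuity.
\end{proof}

\subsection{Binding of the atoms: Asymptotic analysis}

We now join copies of a soliton with $A=0$ by a Lyapunov-Schmidt reduction, in the spirit of \cite{Lin,SJA}. The conserved quantity gives one equation for each bond, which keeps the estimates uniform in $N$. In this subsection the signs of $\alpha$ and $\beta$ are arbitrary.

\begin{theorem}\label{bind}
Let $P$ be a nondegenerate soliton of \eqref{prof} with $A=0$. Take $\zeta=\sigma+i\omega$, $B$ and $\nu$ from Lemma~\ref{tail}(b), with $\nu\le\sigma/3$, and put
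\[
\theta=\arg\big(\Gamma(\zeta)B^2\big),\qquad \ell_p=\big(\theta+\tfrac\pi2+p\pi\big)/\omega .
\]
There are $C,d_0>0$ with the following property. Let $d\ge d_0$ and $N\ge2$, and let $L_1,\dots,L_{N-1}\in[d+1,\frac32d-1]$ be ladder values. Let $\tilde g$ be a polynomial of degree at most three, with $\tilde g(0)=0$, whose coefficients differ from those of $g$ by at most $e^{-\sigma d}$. Then $u=\Lambda*\tilde g(u)$ has a solution $u\in C_0$ with
\[
\Big\|u-\sum_{j=1}^NP(\cdot-x_j)\Big\|\le Ce^{-\sigma d},\qquad|x_{j+1}-x_j-L_j|\le Ce^{-\nu d/2}.
\]
\end{theorem}

\begin{proof}
Take centres with $x_1=0$ and gaps $d_j=x_{j+1}-x_j\in[d,\frac32d]$. Put $P_j=P(\cdot-x_j)$ and $W=\sum_jP_j$. All constants below are independent of $N$, $d$ and the centres. Since $|P|\le Ce^{-\sigma|x|}$, we have $\|W\|\le C$.

\emph{Step 1: the residual.} Given $x$, let $x_j$ be the nearest centre and $x'$ the second nearest. Then $|x-x'|\ge d/2$ and $|x-x_j|+|x-x'|\ge d$. Moreover, $T:=\sum_{i\ne j}|P_i(x)|\le Ce^{-\sigma|x-x'|}$. The linear terms cancel in the following difference, so
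\begin{equation}\label{res}
\Big|g(W)-\sum_ig(P_i)\Big|\le C\big(|P_j|T+T^2\big)\le Ce^{-\sigma d}.
\end{equation}

\emph{Step 2: the linear problem.} Neither $P'$ nor $(g(P))'$ vanishes identically. Hence there is a smooth compactly supported $Z$ with $\int ZP'\neq0$ and $\int Z\,(g(P))'=1$. Put $Z_j=Z(\cdot-x_j)$. We claim that for large $d$ and every $\psi\in C_0$ the system
\begin{equation}\label{lin}
\phi-\Lambda*(g'(W)\phi)-\sum_j\gamma_jZ_j=\psi,\qquad\int\phi Z_j=0\quad(1\le j\le N)
\end{equation}
has a unique solution $(\phi,\gamma)\in C_0\times\R^N$, and that
\begin{equation}\label{apriori}
\|\phi\|+\max_j|\gamma_j|\le C\|\psi\| .
\end{equation}
The operator $\phi\mapsto\phi-\eps\Lambda*\phi$ is invertible, and $\phi\mapsto\Lambda*((g'(W)-\eps)\phi)$ is compact. So the system is Fredholm of index zero on $C_0\times\R^N$, and it suffices to prove \eqref{apriori}.

If this estimate fails, there is a sequence of solutions with $d\to\infty$, $\|\phi\|+\max|\gamma_j|=1$ and $\|\psi\|\to0$. The functions $\phi-\psi$ are uniformly Lipschitz. Hence any translates of the functions $\phi$ have a locally uniformly convergent subsequence.

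First translate to an arbitrarily chosen centre in each term of the sequence. A limit $(\phi_\infty,\gamma_\infty)$ satisfies
\[
\phi_\infty-\Lambda*(g'(P)\phi_\infty)=\gamma_\infty Z,\qquad\int\phi_\infty Z=0 .
\]
Multiply by the integrable function $g'(P)P'$ and use $\Lambda*(g'(P)P')=P'$. This gives $\gamma_\infty=0$. By nondegeneracy and $\int ZP'\neq0$, we get $\phi_\infty=0$.

Next translate to points whose distance from all centres tends to infinity. A limit then satisfies $\phi_\infty=\eps\Lambda*\phi_\infty$, so it vanishes too. The first case shows that $\max|\gamma_j|\to0$. The two cases, applied at points where $|\phi|$ is largest, show that $\|\phi\|\to0$. This contradiction proves \eqref{apriori}.

\emph{Step 3: the corrected profile.} The function $u=W+\phi$ satisfies
\begin{equation}\label{proj}
u-\Lambda*\tilde g(u)=\sum_j\gamma_jZ_j
\end{equation}
if $(\phi,\gamma)$ solves \eqref{lin} with
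\[
\psi=\Lambda*\Big(\tilde g(W+\phi)-g'(W)\phi-\sum_jg(P_j)\Big).
\]
For $\|\phi\|\le1$, the estimate \eqref{res} gives $\|\psi\|\le C(e^{-\sigma d}+\|\phi\|^2)$. On a ball of radius $C_1e^{-\sigma d}$, the Lipschitz constant of $\phi\mapsto\psi$ is $O(e^{-\sigma d})$. For $C_1$ fixed large and $d$ large, the contraction principle gives a solution with $\|\phi\|\le C_1e^{-\sigma d}$. It depends continuously on the gaps.

\emph{Step 4: one equation for each bond.} Let $\tilde H$ be \eqref{H} with $\tilde g$ in place of $g$. Put $\xi_j=(x_j+x_{j+1})/2$, $\xi_0=-\infty$ and $\xi_N=+\infty$. By \eqref{dH} and \eqref{proj},
\[
\tilde H[u](\xi_j)-\tilde H[u](\xi_{j-1})=\gamma_j\int\tilde g(u)Z_j'=\gamma_j\big(-1+O(e^{-\sigma d})\big).
\]
Since $\tilde H[u](\pm\infty)=0$, all $\gamma_j$ vanish as soon as
\begin{equation}\label{bonds}
\tilde H[u](\xi_j)=0\qquad(1\le j\le N-1).
\end{equation}

\emph{Step 5: the bond lengths.} On $[\xi_j-1,\xi_j+1]$, the correction $\phi$ and all atoms other than $P_j,P_{j+1}$ contribute $O(e^{-\sigma d})$. As $d_j\le\frac32d$ and $\nu\le\sigma/3$, we have $e^{-\sigma d}\le e^{-(\sigma+\nu)d_j/2}$. Lemma~\ref{tail}(b) therefore gives, for $|\tau|\le1$,
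\[
u(\xi_j+\tau)=\re\Big(Be^{-\zeta d_j/2}\big(e^{-\zeta\tau}+e^{\zeta\tau}\big)\Big)+O\big(e^{-(\sigma+\nu)d_j/2}\big).
\]
The terms of order three and higher in $\tilde H$ are $O(e^{-3\sigma d_j/2})$. Its quadratic part differs from $H_2$ by $O(e^{-\sigma d}e^{-\sigma d_j})$. By Lemma~\ref{force},
\begin{equation}\label{cos}
e^{\sigma d_j}\tilde H[u](\xi_j)=\tfrac12|\Gamma(\zeta)B^2|\cos(\omega d_j-\theta)+O(e^{-\nu d/2}).
\end{equation}
The cosine has a simple zero at $L_j$. Consider the box $|d_j-L_j|\le C_2e^{-\nu d/2}$, $1\le j\le N-1$. For $C_2$ fixed large and $d$ large, the $j$th function in \eqref{cos} has opposite signs on the two faces where $d_j$ is extremal. The Poincar\'e-Miranda theorem gives a common zero in the box. There \eqref{bonds} holds, and $u$ is the required solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{flip}(iii) and Lemma~\ref{branch} give a nondegenerate soliton $P$ with $A=0$ at the speed $c_*=\sqrt{k/(m\eps_*)}$. Keep $\varrho$ fixed at its value for $c_*$, and put $R_*=\varrho P$. The coefficients of $g$ in \eqref{prof} depend smoothly on $c,k,\alpha,\beta$. So Theorem~\ref{bind} gives all the statements for finite $N$, and \eqref{step} gives the exponential localization.

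For a bi-infinite sequence, take the molecules belonging to its finite central sections, normalized by $x_0=0$. They are uniformly bounded and uniformly Lipschitz. Along a diagonal subsequence, the centres converge and the profiles converge locally uniformly. The limit solves \eqref{prof} and obeys the same estimates.
\end{proof}

\section{Solitons with monotone tails: Absence of binding}

The condition $A=0$ is also necessary for long bonds. Here nondegeneracy is not needed, and the atoms may have different shapes or polarities.

\begin{theorem}\label{nobind}
Fix $\alpha$, $\beta$ and a supersonic speed. Let $\mathcal P$ be a finite set of solitons of \eqref{prof} with nonzero tail amplitudes. There are $\rho_0,d_0>0$ such that no solitary wave $u$ satisfies
\[
\Big\|u-\sum_{j=1}^NP^{(j)}(\cdot-x_j)\Big\|\le\rho_0
\]
with $N\ge2$, $P^{(j)}\in\mathcal P$ and $x_{j+1}-x_j\ge d_0$ for all $j$.
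\end{theorem}

\begin{proof}
Otherwise there is a sequence of such waves with $\rho_0\to0$ and $d_0\to\infty$. We may assume that $P^{(1)}$ and $P^{(2)}$ are fixed along it, with tail amplitudes $A_1$ and $A_2$. Put $D=x_2-x_1$ and $\xi=(x_1+x_2)/2$.

Choose $s\in(\lambda,2\lambda)$ such that $\lambda$ is the only root with $0<\re z\le s$. Choose $\lambda'\in(s/2,\lambda)$, and put $q=1/\hL(\lambda')\in(\eps,1)$. For a fixed large $X$, we eventually have $|g(u)|\le q|u|$ on $[x_1+X,x_2-X]$. Lemma~\ref{comp} then gives
\begin{equation}\label{gap}
|u(x)|\le C\big(e^{-\lambda'(x-x_1)}+e^{-\lambda'(x_2-x)}\big)\qquad(x_1\le x\le x_2).
\end{equation}
Write $u(\xi+\tau)=\int K(\xi+\tau-y)\,n(u(y))\,dy$ for $|\tau|\le1$, and split the integral at $y=\xi$. By \eqref{K}, the part with $y<\xi$ equals
\[
\kappa_\lambda e^{-\lambda(D/2+\tau)}\int_{-\infty}^{\xi}e^{\lambda(y-x_1)}n(u)\,dy
+O\Big(e^{-sD/2}\int_{-\infty}^\xi e^{s(y-x_1)}|n(u)|\,dy\Big).
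\]
The second integral is bounded, by \eqref{gap} and $2\lambda'>s$. The first tends to $A_1$ by dominated convergence. The part with $y>\xi$ is treated in the same way, since $K$ and $P^{(2)}$ are even. Thus, uniformly for $|\tau|\le1$,
\[
e^{\lambda D/2}u(\xi+\tau)\to\kappa_\lambda\big(A_1e^{-\lambda\tau}+A_2e^{\lambda\tau}\big).
\]
By Lemma~\ref{force}, $e^{\lambda D}H[u](\xi)\to\Gamma(\lambda)\kappa_\lambda^2A_1A_2\neq0$. This contradicts $H[u]\equiv0$.
\end{proof}

\section{Soliton molecules in the prestrained lattice and in the Gardner regime}

\subsection{Prestrained lattice}

The large ratio $\alpha^2/(k\beta)$ in Theorem~\ref{main} can be produced by a uniform prestrain.

\begin{corollary}
Let $\beta>0$, and consider background strains $r_0$ with $f'(r_0)>0$.
\begin{itemize}
\item[(i)] Suppose that the potential is nonconvex, that is, $\alpha^2>3k\beta$. Then all conclusions of Theorem~\ref{main} hold over every such background $r_0$ for which $f'(r_0)$ is small enough.
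\item[(ii)] Suppose that the potential is convex. Then, over every such background, the fast solitons of Lemma~\ref{branch} of either polarity have $A\neq0$, and Theorem~\ref{nobind} applies to them.
\end{itemize}
\end{corollary}
\begin{proof}
Measuring the strain from $r_0$ replaces $k$ by $f'(r_0)$ and $\alpha$ by $\alpha+3\beta r_0$. The parameter in \eqref{scaled} becomes
\[
a^2=\frac{(\alpha+3\beta r_0)^2}{\beta f'(r_0)}=3+\frac{\alpha^2-3k\beta}{\beta f'(r_0)} .
\]
In case (i), $f'$ has two simple real zeros, and $a\to\infty$ as $f'(r_0)\downarrow0$. In case (ii), $a^2\le3$, so $\eps r\pm a\sqrt\eps\,r^2+r^3\ge0$ for $r\ge0$. By \eqref{low} the scaled profile is nonnegative, and Lemma~\ref{tail} gives $A>0$.
\end{proof}

\subsection{Table-top solitons and the FPUT-$\alpha$ and FPUT-$\beta$ models}

By Lemma~\ref{tail}, every soliton of one sign has $A\neq0$. Theorem~\ref{nobind} therefore excludes long bonds between such solitons at any fixed supersonic speed. This covers the table-top solitons of one sign in the soft lattice $\beta<0$, and the solitons of one sign in the cases $\beta=0$ and $\alpha=0$.

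This agrees with the Gardner formulas of \cite{KSAL}. For distinct wave numbers $k_1,k_2$ of the same sign, the two atoms eventually separate at the rate $|k_1^2-k_2^2|/4$. For $k_1=k_2$, the two-soliton formula reduces to a single soliton. Velocity resonance thus gives states that stay together for a long but finite time. The bonds in Theorem~\ref{main} are permanent.

\section{Conclusion}

We have proved that the nearest-neighbour FPUT lattice with quadratic and cubic interactions has exact soliton molecules over a linearly stable background. They can contain any number of atoms, their bond lengths lie close to an equally spaced ladder, and they persist on open sets of parameters. For a nondegenerate soliton, the vanishing of the tail amplitude $A$ is necessary and sufficient for binding at large distances. Under prestrain, this cancellation occurs for every nonconvex quartic potential with $\beta>0$.

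We have not computed the threshold $a_0$ or the speed $c_*$, and Theorem~\ref{nobind} says nothing about short bonds. The persistence proved here concerns changes of the parameters. The dynamical stability of the molecules and their behaviour in collisions remain open.

\section*{Appendix A. Soliton of the purely cubic lattice}

We prove Lemma~\ref{Q}. The existence of such a wave is known \cite{FW,Her,SK}. We repeat the variational argument because we need the extremal property.

Let $\chi$ be the indicator function of $[-\frac12,\frac12]$, so that $\Lambda=\chi*\chi$. We maximize $\int(\chi*w)^4$ over $\|w\|_2=1$. By the Riesz rearrangement inequality, there is a maximizing sequence of nonnegative, symmetric decreasing functions. The functions $\chi*w$ are then symmetric decreasing and bounded by $\min\{1,(2|x|)^{-1/2}\}$, which lies in $L^4$. Weak convergence in $L^2$ of a subsequence gives pointwise convergence of $\chi*w$. By dominated convergence, the weak limit is a maximizer.

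After multiplying it by a constant, we obtain $w=\chi*Q^3$ with $Q=\chi*w$. Hence $Q=\Lambda*Q^3$ and $\|w\|_2^2=\int Q^4$. A zero of $Q$ would spread to the whole line, so $Q>0$.

For $v\perp w$, maximality gives
\[
\int(Q+t\,\chi*v)^4\le\frac{(\|w\|_2^2+t^2\|v\|_2^2)^2}{\|w\|_2^2}.
\]
Comparing the terms of order $t^2$, we find $\int Q^2(\chi*v)^2\le\frac13\|v\|_2^2$. So the compact nonnegative operator $v\mapsto\chi*(Q^2\,\chi*v)$ has the simple eigenvalue $1$, with eigenfunction $w$, and its other eigenvalues are at most $1/3$. It has the same nonzero eigenvalues, with multiplicity, as the self-adjoint operator
\[
\mathcal T\psi=Q\,\Lambda*(Q\psi)\qquad\text{on }L^2(\R).
\]
We have $\mathcal T(Q^2)=Q^2$. If $\phi$ is a bounded solution of $\phi=3\Lambda*(Q^2\phi)$, then $\mathcal T(Q\phi)=\frac13Q\phi$, and $\phi=Q'$ is one such solution. It remains to show that the eigenvalue $1/3$ is simple. We use the classical compound kernel argument of Gantmacher and Krein; see \cite{Kar}.

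On antisymmetric functions of $(x,y)$, the operator $\mathcal T\otimes\mathcal T$ has the largest eigenvalue $1/3$. Its eigenspace $E$ consists of the continuous functions $Q^2(x)\psi(y)-Q^2(y)\psi(x)$ with $\mathcal T\psi=\psi/3$. So $\dim E$ is the multiplicity of $1/3$ for $\mathcal T$. We identify antisymmetric functions with functions on the connected set $\Omega=\{x<y\}$. There the operator has the kernel
\[
Q(x)Q(y)Q(x')Q(y')\big[\Lambda(x-x')\Lambda(y-y')-\Lambda(x-y')\Lambda(y-x')\big].
\]
This kernel is nonnegative on $\Omega\times\Omega$, because $\Lambda$ is log-concave. It is positive near $(x',y')=(x,y)$, where the bracket equals $1-\Lambda(x-y)^2$.

Let $0\neq\Psi\in E$. The Rayleigh quotient of $|\Psi|$ on $\Omega$ is at least that of $\Psi$, so $|\Psi|$ is also an eigenfunction. If $\Psi$ vanishes at a point, the eigenvalue equation for $|\Psi|$ forces it to vanish in a neighbourhood. The zero set of $\Psi$ is thus open and closed in $\Omega$, hence empty. A space whose nonzero elements have no zeros is one-dimensional. This proves Lemma~\ref{Q}.

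\section*{Appendix B. Exclusion of superexponential tails}

Let $0<\eps<1$, and suppose that a soliton $P$ decays faster than every exponential. Put $S(x)=\sup_{y\ge x}|P(y)|$, which is positive by Section 2.1. We derive two incompatible bounds on $S$.

\emph{Lower bound.} For large $y$ we have $|P(y)|\le(2/\eps)|g(P(y))|$. So \eqref{diff} gives, for large $x$,
\[
S(x-1)\le C\Big(S(x)+\sup_{y\ge x}|P''(y)|\Big).
\]
All derivatives of $P$ are bounded. For each integer $l\ge3$, the Landau-Kolmogorov inequality on a half-line gives $\sup_{y\ge x}|P''|\le C_lS(x)^{1-2/l}$. Hence $S(x-1)\le C_lS(x)^{1-2/l}$ for large $x$. By iteration,
\begin{equation}\label{slow}
-\log S(x)=O(\vartheta^x)\qquad\text{for every }\vartheta>1 .
\end{equation}

\emph{Upper bound.} The transforms of $P$ and $n(P)$ are entire, and away from the roots
\[
\widehat P(z)=\frac{2\cosh z-2}{\Delta(z)}\,\widehat{n(P)}(z),\qquad\Delta(z)=z^2+2\eps-2\eps\cosh z .
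\]
Define $s_j$ by $\eps e^{s_j}=(2\pi j)^2$. Then $s_j=O(\log j)$ and $s_{j+1}-s_j\to0$. For large $j$ we have $|\Delta|\ge1$ on the line $z=s_j+i\tau$, as the following three cases show.
\begin{itemize}
\item If $\big||\tau|-2\pi j\big|\le\pi/2$, then $\cos\tau\ge0$ and $\re\Delta\le s_j^2-\tau^2+2\le-1$.
\item If $|\tau|\ge2\pi j+\pi/2$, then $|\Delta|\ge\tau^2-(2\pi j)^2-3\ge1$.
\item If $|\tau|\le2\pi j-\pi/2$, then $|\cosh z|\ge\sinh s_j$ gives $|\Delta|\ge(2\pi j)^2-\tau^2-s_j^2-3\ge1$.
\end{itemize}
Let $M(s)=\|e^{sx}P\|_2$, which increases for $s\ge0$ because $P$ is even. Equation \eqref{prof} and the Cauchy-Schwarz inequality give
\begin{equation}\label{sup}
\|e^{sx}P\|\le Ce^sM(s).
\end{equation}
By Plancherel's theorem and $|n(P)|\le CP^2$,
\[
M(s_j)\le Ce^{s_j}\|e^{s_jx}P^2\|_2\le Ce^{3s_j/2}M(s_j/2)^2 .
\]
For large $s$, the interval $[s+2,s+4]$ contains some $s_j$. Hence $\mu(s)=\log M(s+2)$ satisfies $\mu(s)\le2\mu(s/2)+Cs$, and so $\mu(s)\le Cs\log s$. By \eqref{sup}, there is $C_3$ such that $|P(x)|\le\exp(C_3s\log s-sx)$ for all large $s$. Taking $s=e^{x/(2C_3)}$, we find $-\log S(x)\ge e^{x/(2C_3)}$ for large $x$. This contradicts \eqref{slow}.

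\begin{thebibliography}{99}
\bibitem{SPM} M. Stratmann, T. Pagel, F. Mitschke, Experimental observation of temporal soliton molecules, Phys. Rev. Lett. 95 (2005) 143902.
\bibitem{GO} K. A. Gorshkov, L. A. Ostrovsky, Interactions of solitons in nonintegrable systems: direct perturbation method and applications, Physica D 3 (1981) 428.
\bibitem{Mal} B. A. Malomed, Bound solitons in the nonlinear Schr\"odinger-Ginzburg-Landau equation, Phys. Rev. A 44 (1991) 6954.
\bibitem{Dev} R. L. Devaney, Homoclinic orbits in Hamiltonian systems, J. Differential Equations 21 (1976) 431.
\bibitem{SJA} B. Sandstede, C. K. R. T. Jones, J. C. Alexander, Existence and stability of $N$-pulses on optical fibers with phase-sensitive amplifiers, Physica D 106 (1997) 167.
\bibitem{Lin} X.-B. Lin, Using Melnikov's method to solve Silnikov's problems, Proc. Roy. Soc. Edinburgh A 116 (1990) 295.
\bibitem{HVL} H. J. Hupkes, S. M. Verduyn Lunel, Lin's method and homoclinic bifurcations for functional differential equations of mixed type, Indiana Univ. Math. J. 58 (2009) 2433.
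\bibitem{FW} G. Friesecke, J. A. D. Wattis, Existence theorem for solitary waves on lattices, Comm. Math. Phys. 161 (1994) 391.
\bibitem{SW} D. Smets, M. Willem, Solitary waves with prescribed speed on infinite lattices, J. Funct. Anal. 149 (1997) 266.
\bibitem{FP} G. Friesecke, R. L. Pego, Solitary waves on FPU lattices I, Nonlinearity 12 (1999) 1601.
\bibitem{Her} M. Herrmann, Unimodal wave trains and solitons in convex FPU chains, arXiv:0901.3736.
\bibitem{Miz} T. Mizumachi, $N$-soliton states of the FPU lattices, arXiv:1004.2646.
\bibitem{VT} A. Vainchtein, L. Truskinovsky, When discrete fronts and pulses form a single family: FPU chain with hardening-softening springs, arXiv:2401.16593.
\bibitem{KSAL} M. Kirane, S. Stalin, R. Arun, M. Lakshmanan, Soliton molecules in Fermi-Pasta-Ulam-Tsingou lattice: Gardner equation approach, arXiv:2308.16535.
\bibitem{AK} G. Arioli, H. Koch, Traveling wave solutions for the FPU chain: a constructive approach, arXiv:1903.01299.
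\bibitem{BS} B. Bakker, A. Scheel, Spatial Hamiltonian identities for nonlocally coupled systems, Forum Math. Sigma 6 (2018) e22.
\bibitem{MP} J. Mallet-Paret, The Fredholm alternative for functional differential equations of mixed type, J. Dynam. Differential Equations 11 (1999) 1.
\bibitem{EP} J. M. English, R. L. Pego, On the solitary wave pulse in a chain of beads, Proc. Amer. Math. Soc. 133 (2005) 1763.
\bibitem{SK} A. Stefanov, P. G. Kevrekidis, On the existence of solitary traveling waves for generalized Hertzian chains, arXiv:1105.3364.
\bibitem{Kar} S. Karlin, Total Positivity, Vol. I, Stanford University Press, 1968.
\end{thebibliography}

\end{document}
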